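\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Smallest order closed sublattices]{An elementary proof of the
Gao--Leung theorem on smallest order closed sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Leung proved that, in a Banach lattice $X$ with the countable sup
property and a separating ideal $I$ of order continuous functionals, the
uo-closure, the second order closure and the $\sigma(X,I)$-closure of a
sublattice coincide and form the smallest order closed sublattice containing
it. We give a short proof that works inside $X$ and quotes only the
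Hahn--Banach theorem. It needs no order completion, carriers, band projections
or locally solid topologies, and it makes no use of the norm. We also simplify
the proof of their companion theorem, which characterizes order continuity of
the norm through order closures of sublattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
A portfolio of options on an asset $f\geq0$ is a linear combination of the
payoffs $(f-k\one)^+$ and $(k\one-f)^+$, $k\in\mathbb R$. Ross \cite{R} found
that, on a finite state space, these portfolios replicate every claim as soon
as $f$ is injective. On infinite state spaces, replication has to be replaced
by approximation; see \cite{N,GX}. Since the portfolios form a sublattice
(\cite{BR}), Gao and Leung were led to ask which limits must be added to a
sublattice $Y$ of $X$ to make it order closed. Their main theorem
\cite[Theorem~2.2]{GL} identifies the smallest order closed sublattice
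containing $Y$ as
\[
\ol{Y}^{uo}=\ol{\ol{Y}^o}^o=\ol{Y}^{\sigma(X,I)},\tag{$*$}
\]
provided that $X$ is a Banach lattice with the countable sup property and $I$
is a separating ideal of its order continuous dual.

The substance of $(*)$ is the inclusion
$\ol{Y}^{\sigma(X,I)}\subset\ol{Y}^{uo}$. The proof in \cite{GL} first moves
the norm, the countable sup property, the functionals and uo-convergence to the
order completion of $X$. It then uses band projections to place any given
sequence in the carrier of a functional from the norm closure of $I$, and
combines two successive approximating sequences. The closest later work that we
know is due to Deng and de Jeu. They removed the norm in
\cite[Sections~7 and~8]{DJ1}, by extracting uo-convergent sequences from nets
that converge in a uo-Lebesgue topology. In \cite{DJ2} they extended the
extraction to Fatou topologies, by way of the order completion, the carrier of
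the topology, and metrics on principal bands that make suitable order intervals
complete.

We show that this apparatus can be replaced by one elementary lemma on upper
bounds, Lemma~\ref{bounds}. It is used twice, each time to show that a set of
upper bounds has infimum zero. The upper bounds of the null sets of the
functionals in an order interval give countably many functionals that detect
every nonzero vector of the interval. The upper bounds of the tails of a
sequence give its convergence. We never form a supremum that might fail to
exist in $X$, so nothing has to be transferred to a completion.

The simplification lies in this direct route; the theorems and several
ingredients are known. The plan of making errors summable for countably many
functionals and then arguing as in the Borel--Cantelli lemma is that of
\cite{GL}, and the recursive choice of a single sequence follows the idea of
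Deng and de Jeu. Lemma~\ref{bounds} is a form of the infinite distributive law,
proved by the classical translation argument (cf.~\cite[Theorem~22.5]{LZ}).
Related criteria for uo-convergence appear in \cite{B1}.

Section~\ref{main} contains the proof of $(*)$ (Theorem~\ref{uo-closure}),
followed by an example showing that the countable sup property is needed. It
ends with the other result announced in the abstract of \cite{GL}, the
characterization of order continuous norms (Theorem~\ref{o-closure}). There a
dense sequence in the unit square replaces the explicit double array of
\cite[Lemma~2.6]{GL}.

\subsection{Notation and Facts}
Our terminology is that of \cite{AB}. Vector lattices are real and Archimedean,
and sublattices are linear subspaces. The sublattice generated by $x$ and $y$
is denoted by $L_{x,y}$.

We write $x_\alpha\xrightarrow{o}x$ if there is a downward directed set $W$
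with $\inf W=0$, each member of which dominates a tail of
$(\abs{x_\alpha-x})$. We write $x_\alpha\xrightarrow{uo}x$ if
$\abs{x_\alpha-x}\wedge u\xrightarrow{o}0$ for all $u\in X_+$. The sets of
order limits and of uo-limits of nets in $A$ are denoted by $\ol{A}^o$ and
$\ol{A}^{uo}$, and $A$ is \emph{order closed} if $\ol{A}^o=A$. The linear and
lattice operations preserve order limits, so $\ol{Y}^o$ is a sublattice
whenever $Y$ is.

The \emph{countable sup property} says that a set with a supremum has a
countable subset with the same supremum; by a change of sign, the same then
holds for infima. To show that a nonempty set $W\subset X_+$ has infimum $0$,
it suffices to show that every lower bound $v\geq0$ of $W$ is zero, because the
positive part of a lower bound is again one.

The vector lattice of order continuous functionals on $X$ is denoted by
$X_n^\sim$. An ideal $I$ of $X_n^\sim$ is spanned by $I_+$. If $\phi\in I_+$
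and a linear functional $\psi$ satisfies $\abs{\psi(z)}\leq\phi(\abs{z})$ for
all $z$, then $\psi$ is order continuous and $-\phi\leq\psi\leq\phi$, so
$\psi\in I$.

\section{Main Results}\label{main}

The easy inclusions come from \cite[Lemma~2.1]{GL}. We include the argument for
completeness.

\begin{lemma}\label{chain}
For every sublattice $Y$ of a vector lattice $X$ and every ideal $I$ of
$X_n^\sim$, the set $\ol{Y}^{\sigma(X,I)}$ is order closed, and
\[
\ol{Y}^o\subset\ol{Y}^{uo}\subset\ol{\ol{Y}^o}^o\subset\ol{Y}^{\sigma(X,I)}.
\]
\end{lemma}

\begin{proof}
Order convergence implies both uo-convergence and $\sigma(X,I)$-convergence.
This gives everything except the middle inclusion. Let
$Y\ni y_\alpha\xrightarrow{uo}x$. For every $u\in X_+$,
\[
\abs{y_\alpha^+\wedge u-x^+\wedge u}\leq\abs{y_\alpha-x}\wedge u
\xrightarrow{o}0.
\]
Taking $u=y_\beta^+$ shows that $x^+\wedge y_\beta^+\in\ol{Y}^o$ for each
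$\beta$. Taking $u=x^+$ shows that these vectors order converge to $x^+$. Thus
$x^+$, and likewise $x^-$, lies in the sublattice $\ol{\ol{Y}^o}^o$.
\end{proof}

In the next lemma the set $A$ need not have a supremum.

\begin{lemma}\label{bounds}
Let $X$ be a vector lattice, and let $A\subset X_+$ be nonempty and bounded
above. If $v\geq0$ lies below every upper bound of $A$, then
\[
v=\sup_{a\in A}(v\wedge a),\qquad\text{and}\qquad
\phi(v)\leq\sum_{a\in A}\phi(a)\quad\text{for all }0\leq\phi\in X_n^\sim.
\]
\end{lemma}

\begin{proof}
Suppose that $v\wedge a\leq c$ for all $a\in A$. If $w$ is an upper bound of
$A$, then so is $w-(v-c)$, since
\[
a=v\vee a+v\wedge a-v\leq w+c-v\qquad(a\in A).
\]
By iteration, $w-n(v-c)\geq0$ for all $n$, and the Archimedean property gives
$v\leq c$. This proves the equality. The finite suprema
$\bigvee_{a\in F}(v\wedge a)$ therefore increase to $v$. Each is at most
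$\sum_{a\in F}a$, so the inequality follows from order continuity of $\phi$.
\end{proof}

The countable sup property enters only through the following lemma. It takes
the place of the results on carriers in \cite[proof of Theorem~2.2,
Claim~1]{GL} and \cite[Theorem~4.17]{AB2}.

\begin{lemma}\label{countable}
Let $X$ be a vector lattice with the countable sup property, and let $I$ be an
ideal of $X_n^\sim$ that separates points. For each $u\in X_+$ there is a
sequence $(\phi_j)$ in $I_+$ whose only common zero in $[0,u]$ is $0$.
\end{lemma}

\begin{proof}
For $\phi\in I_+$, put $A_\phi=\{z\in[0,u]:\phi(z)=0\}$. Let $W\subset X_+$
consist of the vectors that dominate at least one of the sets $A_\phi$. If
$v\geq0$ is a lower bound of $W$, then Lemma~\ref{bounds}, applied to $A_\phi$,
gives $\phi(v)=0$ for every $\phi\in I_+$, so $v=0$. Hence $\inf W=0$. Choose
$w_j\in W$ with $\inf_jw_j=0$, and $\phi_j\in I_+$ such that $w_j$ dominates
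$A_{\phi_j}$. A common zero of the $\phi_j$ in $[0,u]$ lies below every $w_j$,
and so equals $0$.
\end{proof}

\begin{theorem}\label{uo-closure}
Let $X$ be a vector lattice with the countable sup property, and let $I$ be an
ideal of $X_n^\sim$ that separates points. For every sublattice $Y$ of $X$,
\[
\ol{Y}^{uo}=\ol{\ol{Y}^o}^o=\ol{Y}^{\sigma(X,I)}.
\]
This set is the smallest order closed sublattice containing $Y$, and each of
its elements is the uo-limit of a sequence in $Y$.
\end{theorem}

\begin{proof}
Fix $x\in\ol{Y}^{\sigma(X,I)}$. We construct a sequence in $Y$ that
uo-converges to $x$.

\underline{Step 1}. For every $\phi\in I_+$,
\begin{equation}\label{approx}
\inf_{y\in Y}\phi(\abs{x-y})=0.
\end{equation}
Indeed, $q(z)=\inf_{y\in Y}\phi(\abs{z-y})$ is a seminorm on $X$. By the
Hahn--Banach theorem, there is a linear functional $\psi$ with $\psi(x)=q(x)$
and $\abs{\psi(z)}\leq q(z)\leq\phi(\abs{z})$ for all $z$. Then $\psi$ belongs
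to $I$ and vanishes on $Y$, so $q(x)=\psi(x)=0$.

\underline{Step 2}. We choose $y_n\in Y$ recursively, starting from $y_1=0$,
and write $a_n=\abs{x-y_n}$. Once $y_k$ is chosen, Lemma~\ref{countable} gives
a sequence $(\phi_{kj})_j$ in $I_+$ whose only common zero in $[0,a_k]$ is $0$.
For $n\geq2$, use \eqref{approx} to choose $y_n$ with
$\sum_{k,j<n}\phi_{kj}(a_n)\leq2^{-n}$. Then
\begin{equation}\label{summable}
\sum_n\phi_{kj}(a_n)<\infty\qquad\text{for all }k,j.
\end{equation}

\underline{Step 3}. Fix $u\in X_+$, and let $W\subset X_+$ consist of the
vectors that dominate some tail of $(a_n\wedge u)$. This set contains $u$ and
is closed under finite infima. Let $v\geq0$ be a lower bound of $W$.
Lemma~\ref{bounds}, applied to each tail, gives
\[
\phi_{kj}(v)\leq\sum_{n\geq m}\phi_{kj}(a_n)\qquad\text{for all }k,j,m,
\]
so $\phi_{kj}(v)=0$ by \eqref{summable}. Thus $v\wedge a_k$ is a common zero of
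$(\phi_{kj})_j$ in $[0,a_k]$, and hence $v\wedge a_k=0$ for every $k$. The
equality in Lemma~\ref{bounds} now gives $v=\sup_k(v\wedge a_k\wedge u)=0$.
Therefore $\inf W=0$, and $a_n\wedge u\xrightarrow{o}0$. As $u$ was arbitrary,
$y_n\xrightarrow{uo}x$.

By Lemma~\ref{chain}, the three closures coincide and are order closed.
Finally, $\ol{\ol{Y}^o}^o$ is a sublattice, and it lies in every order closed
set that contains $Y$.
\end{proof}

When $X$ is a Banach lattice, this is \cite[Theorem~2.2]{GL} together with the
sequential refinement in \cite[Remark~2.3(1)]{GL}.

\begin{remark}
Steps 2 and 3 apply to any set $Y$ satisfying \eqref{approx}, and they do not
need the functionals to be linear. One may replace $I_+$ by any family of
increasing subadditive functions $X_+\to[0,\infty)$ that preserve suprema of
increasing nets, provided that the family is closed under sums and its set of
common zeros is $\{0\}$. So, under the countable sup property, the same proof
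shows that the closure of a set in a Hausdorff topology generated by Fatou
pseudonorms consists of uo-limits of sequences from that set. This conclusion
is due to Deng and de Jeu \cite{DJ2}.
\end{remark}

Avil\'es, Taylor and Tradacete \cite{ATT} showed that $\ol{Y}^{uo}$ need not be
order closed in general, answering \cite[Problem~2.5]{GL}. This can happen even
when $X_n^\sim$ separates points, so the countable sup property cannot be
dropped from Theorem~\ref{uo-closure}. The following example adapts to
sublattices a compactness argument that Bilokopytov \cite[Example~2.6]{B2} used
for solid sets.

\begin{example}
Let $X=\ell^\infty[0,1]\oplus L^1[0,1]$, where the first summand consists of
all bounded functions, and let $Y=\{(f,f):f\in C[0,1]\}$. Point evaluations on
the first summand and integrals over measurable sets on the second are order
continuous and separate points. For finite $F\subset[0,1]$, some sequence of
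continuous functions decreases pointwise to $\one_F$, so
$(\one_F,0)\in\ol{Y}^o$. These vectors increase to $(\one,0)$, which therefore
lies in $\ol{\ol{Y}^o}^o$.

Suppose that $Y\ni(f_\alpha,f_\alpha)\xrightarrow{uo}(\one,0)$. Then
$f_\alpha\to\one$ pointwise, and there are $\alpha_0$ and $w\in L^1[0,1]$ with
$\int w<\frac12$ and $\abs{f_\alpha}\wedge\one\leq w$ a.e.\ for each
$\alpha\geq\alpha_0$. The open sets $\{f_\alpha>\frac12\}$,
$\alpha\geq\alpha_0$, cover $[0,1]$, so finitely many of them do. Hence
$w\geq\frac12$ a.e., a contradiction. Thus $(\one,0)\notin\ol{Y}^{uo}$.
\end{example}

We turn to the question of when a single order closure suffices. As in
\cite[Lemma~2.6]{GL}, the obstruction comes from positive homogeneity of the
lattice operations.

\begin{lemma}\label{square}
There are $s,t\in\ell^\infty_+$ with $\inf_n(s_n\vee t_n)=0$ such that
\begin{enumerate}
\item $\abs{a}\leq\norm{a}_\infty(s\vee t)$ for every $a\in L_{s,t}$;
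\item for each $k$, some $a^k\in L_{s,t}$ has its first $k$ coordinates equal
to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a dense sequence of points $(s_n,t_n)$ in $(0,1)^2$ with distinct slopes
$r_n=t_n/s_n$. This is possible because finitely many lines cannot cover a
nonempty open set. Density gives $\inf_n(s_n\vee t_n)=0$.

Each $a\in L_{s,t}$ has the form $a_n=f(s_n,t_n)$ with $f$ continuous and
positively homogeneous on $\mathbb R^2$, since such sequences form a sublattice
containing $s$ and $t$. By density, $\abs{f}\leq\norm{a}_\infty$ on $[0,1]^2$.
Evaluating $f$ at $(s_n,t_n)/(s_n\vee t_n)$ gives (1). For (2), take
\[
a^k=\bigwedge_{i\leq k}\big(s_i^{-1}s+K\abs{t-r_is}\big).
\]
At a coordinate $n\leq k$, the term with $i=n$ equals $1$, and the other terms
exceed $1$ if $K$ is large enough.
\end{proof}

The next statement is a compact form of the seven equivalent conditions in
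\cite[Theorem~2.7]{GL}. Its proof uses the standard fact that a Banach lattice
is order continuous if and only if every order bounded disjoint sequence of
positive vectors is norm null (\cite[Theorem~2.4.2]{MN}).

\begin{theorem}\label{o-closure}
For a sublattice $Y$ of a $\sigma$-order complete Banach lattice $X$, consider
the conditions
\begin{enumerate}
\item[(a)] $\ol{Y}^o=\ol{Y}^{\sigma(X,X_n^\sim)}$;
\item[(b)] $\ol{Y}^o$ is order closed;
\item[(c)] $\ol{Y}^o=\ol{Y}^{uo}$.
\end{enumerate}
If $X$ is order continuous, then all three hold for every $Y$. Otherwise, there
are $x,y\in X_+$ such that all three fail for $Y=L_{x,y}$.
\end{theorem}

\begin{proof}
Lemma~\ref{chain} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). If $X$ is order
continuous, then $X^*\subset X_n^\sim$, so every
$z\in\ol{Y}^{\sigma(X,X_n^\sim)}$ lies in the norm closure of $Y$ by the
Hahn--Banach theorem. Choose $y_n\in Y$ with $\norm{z-y_n}\leq4^{-n}$. Then
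$\abs{z-y_n}\leq2^{-n}\sum_k2^k\abs{z-y_k}$, so $y_n\xrightarrow{o}z$. This
proves (a).

If $X$ is not order continuous, take an order bounded disjoint sequence $(e_n)$
in $X_+$ with $\norm{e_n}\geq1$. By disjointness and $\sigma$-order
completeness, the series $Ta=\sum_na_ne_n$ order converges for
$a\in\ell^\infty$ and defines a lattice homomorphism
$T\colon\ell^\infty\to X$. Since $\abs{Ta}\geq\abs{a_n}e_n$, we have
$\norm{Ta}\geq\norm{a}_\infty$. With the notation of Lemma~\ref{square}, put
\[
x=Ts,\qquad y=Tt,\qquad e=T\one=\sup_ne_n,\qquad Y=L_{x,y}=T(L_{s,t}).
\]
We show that $e\in\ol{Y}^{uo}\setminus\ol{Y}^o$, so that (c) fails.

By Lemma~\ref{square}(1), $\abs{z}\leq\norm{z}(x\vee y)$ for all $z\in Y$. An
order convergent net has a norm bounded tail, so $e\in\ol{Y}^o$ would give
$e\leq M(x\vee y)$ for some $M$. As $T$ is an injective lattice homomorphism,
this means $\one\leq M(s\vee t)$, contrary to $\inf_n(s_n\vee t_n)=0$.

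On the other hand, $Ta^k-e$ lies in the band generated by $e$ and is disjoint
from $e_1,\dots,e_k$. For $u\in X_+$, the vector
$\inf_m\sup_{k\geq m}(\abs{Ta^k-e}\wedge u)$ therefore lies in that band and is
disjoint from every $e_n$, hence from $e$. So it is zero, and
$Ta^k\xrightarrow{uo}e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB2} C.~D.~Aliprantis and O.~Burkinshaw, \emph{Locally solid Riesz
spaces with applications to economics}, 2nd ed., Amer. Math. Soc., Providence,
2003.

\bibitem{AB} C.~D.~Aliprantis and O.~Burkinshaw, \emph{Positive operators},
Springer, Dordrecht, 2006.

\bibitem{ATT} A.~Avil\'es, M.~A.~Taylor and P.~Tradacete, Order closure, order
adherence and Fatou norms, arXiv:2609.06689.

\bibitem{B1} E.~Bilokopytov, Locally solid convergences and order continuity of
positive operators, arXiv:2202.02536.

\bibitem{B2} E.~Bilokopytov, Variants of order semicontinuity in Banach
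lattices, arXiv:2609.03070.

\bibitem{BR} D.~J.~Brown and S.~A.~Ross, Spanning, valuation and options,
\emph{Econom. Theory} 1 (1991), 3--12.

\bibitem{DJ1} Y.~Deng and M.~de Jeu, Vector lattices with a Hausdorff
uo-Lebesgue topology, \emph{J. Math. Anal. Appl.} 505 (2022), 125455.

\bibitem{DJ2} Y.~Deng and M.~de Jeu, Embedded unbounded order convergent
sequences in topologically convergent nets in vector lattices,
arXiv:2309.03027.

\bibitem{GL} N.~Gao and D.~H.~Leung, Smallest order closed sublattices and
option spanning, \emph{Proc. Amer. Math. Soc.} 146 (2018), 705--716.

\bibitem{GX} N.~Gao and F.~Xanthos, Option spanning beyond $L_p$-models,
\emph{Math. Financ. Econ.} 11 (2017), 383--391.

\bibitem{LZ} W.~A.~J.~Luxemburg and A.~C.~Zaanen, \emph{Riesz spaces I},
North-Holland, Amsterdam, 1971.

\bibitem{MN} P.~Meyer-Nieberg, \emph{Banach lattices}, Springer, Berlin, 1991.

\bibitem{N} D.~C.~Nachman, Spanning and completeness with options, \emph{Rev.
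Financ. Stud.} 1 (1988), 311--328.

\bibitem{R} S.~A.~Ross, Options and efficiency, \emph{Quart. J. Econ.} 90
(1976), 75--89.

\end{thebibliography}

\end{document}
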